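\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\widehat\ZZ}
\newcommand{\OO}{\mathcal O}
\newcommand{\aA}{\mathfrak a}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\kbar}{\overline{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

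\begin{document}
\title{Maximal Galois action on torsion points without sieves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zywina proved that, over a number field $k\neq\QQ$, the adelic Galois representation of almost every elliptic curve has the largest image that its determinant allows. We give a short proof based on the Tate curve and on counting lattice points. It uses no sieve, no equidistribution theorem and no transcendence theory. It also improves the bound for the proportion of exceptions with coefficients of size at most $x$, from $x^{-1/2}\log x$ to $x^{-[k:\QQ]/3+\eps}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field of degree $d$, and put $G_k=\Gal(\kbar/k)$. If $E$ is an elliptic curve over $k$, then $\varprojlim E[m]$ is a free $\Zhat$-module of rank $2$ on which $G_k$ acts. A choice of basis gives representations
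\[
\rho_E\colon G_k\to\GL_2(\Zhat)\qquad\text{and}\qquad \rho_{E,m}\colon G_k\to \GL_2(\ZZ/m\ZZ).
\]
By the Weil pairing, $\det\circ\rho_E$ is the cyclotomic character $\chi\colon G_k\to\Zhat^\times$. The image of $\rho_E$ therefore lies in
\[
H_k:=\{A\in\GL_2(\Zhat):\det A\in\chi(G_k)\},
\]
and it equals $H_k$ exactly when it contains $\SL_2(\Zhat)$. The purpose of this paper is to give a simple proof that equality nearly always holds when $k\neq\QQ$.

\subsection{Statement of results}
Write $E(a,b)$ for the curve $Y^2=X^3+aX+b$ and $\Delta_{a,b}=-16(4a^3+27b^2)$ for its discriminant. Let $\OO_k$ be the ring of integers of $k$, choose any norm $\norm{\cdot}$ on $\RR\otimes_\ZZ\OO_k^2$, and put
\[
B_k(x)=\{(a,b)\in\OO_k^2:\Delta_{a,b}\neq0,\ \norm{(a,b)}\le x\}.
\]

\begin{thm}\label{T:main}
Let $k$ be a number field of degree $d\geq 2$. For every $\eps>0$,
\[
\frac{|\{(a,b)\in B_k(x):\rho_{E(a,b)}(G_k)\neq H_k\}|}{|B_k(x)|}\ll_{k,\norm{\cdot},\eps}x^{-d/3+\eps},
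\]
with an effective implied constant.
\end{thm}

Taking $\eps=1/6$ bounds the proportion by $O_{k,\norm{\cdot}}(x^{-1/2})$. So Theorem~\ref{T:main} contains the main theorem of Zywina's paper \cite{Zyw-max}, where the bound is $O_{k,\norm{\cdot}}(x^{-1/2}\log x)$. If in addition $k$ contains no non-trivial abelian extension of $\QQ$, then $H_k=\GL_2(\Zhat)$, and $\rho_{E(a,b)}$ is surjective for a set of pairs $(a,b)$ of density $1$.

\subsection{Earlier work}
Over $\QQ$ the theorem is false, since Serre \cite{Serre72} showed that $\rho_E$ is then never surjective. Duke \cite{Duke} proved that almost all $E/\QQ$ have $\rho_{E,\ell}$ surjective for every prime $\ell$, and Jones \cite{Jones} that almost all have adelic image of index $2$. We do not treat the case $k=\QQ$ here. Greicius \cite{Greicius} found the first curve with surjective $\rho_E$, over a cubic field.

The proof in \cite{Zyw-max} extends the method of Duke and Jones. Group theory reduces the problem to the images modulo $4$, $9$ and the primes $\ell\geq5$, together with two conditions on roots of the discriminant. The Masser--W\"ustholz theorem limits the range of $\ell$. The large sieve is then applied twice, once with Jones's equidistribution theorem for Frobenius classes and once with estimates from the Weil conjectures. The later extensions to other families \cite{Zyw-HIT,LSTX,Zyw-fam} also rest on sieve-theoretic forms of Hilbert's irreducibility theorem.

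None of these tools is used below. Beyond basic algebraic number theory, we need only classical facts on elliptic curves: complex and $p$-adic uniformization, good reduction, division polynomials, the ring of modular forms of level one, and V\'elu's formulas. Each is recalled where it is used.

\subsection{Overview of proof}
The argument is organized around one notion. Let $d_k$ be the discriminant of $k$.

\begin{definition}
Let $(a,b)\in\OO_k^2$ with $\Delta_{a,b}\neq0$. A rational prime $p$ is \emph{simple} for $(a,b)$ if $p\nmid 6d_k$ and $p$ divides the integer $N_{k/\QQ}(\Delta_{a,b})$ exactly once.
\end{definition}

In \S\ref{S:criterion} we show that a curve with a simple prime $p$, and with no $k$-isogeny of prime degree, has image $H_k$. The curve has multiplicative reduction at one prime above $p$ and, as $k\neq\QQ$, good reduction at another. Combining the inertia groups at these two primes produces the matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in the \emph{adelic} image, and its conjugates topologically generate $\SL_2(\Zhat)$. The primes $2$ and $3$ need no separate treatment, and neither do the intersections of division fields.

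In \S\ref{S:disc} we show that most pairs have a simple prime, because squarefull numbers are rare. In \S\ref{S:isog} we show that few of these pairs have an isogeny of prime degree $\ell$. A simple prime forces $\ell\ll\log x$, and for each $\ell$ the pairs in question lie on a small number of plane curves. Theorem~\ref{T:main} follows in \S\ref{S:proof}. Two facts about the $\wp$-function are proved in the appendix.

Several of these ideas have precedents. Combining a unipotent element from the Tate curve with irreducibility is due to Serre \cite[Ch.~IV]{Serre68}. Primes of valuation one are used in a similar way for Drinfeld modules by Ray \cite{Ray}, extending work of Zywina. Bounding $\ell$ by means of the Tate parameter $q^\ell$ of the isogenous curve appears in Mochizuki \cite[\S3]{Mochizuki}, with Faltings heights where we use V\'elu's formulas. The polynomial of Lemma~\ref{L:poly} is, up to normalization, that of Charlap, Coley and Robbins (see \cite{Morain}). Counting integral roots of a resolvent in place of sieving is the approach of Dietmann \cite{Dietmann} to Galois groups of polynomials. We do not know an earlier source for Proposition~\ref{P:criterion}.

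\subsection*{Notation and conventions}
The letters $\ell$ and $p$ denote rational primes, and $\sigma$ runs over the $d$ embeddings of $k$ in $\CC$, each extended to $\kbar$ in some way. We write $N(\aA)$ for the norm of an ideal, $N(\alpha)=\prod_\sigma|\sigma\alpha|$ for $\alpha\in k$, and $X(P)$ for the first coordinate of a point $P$. Recall that $j(E(a,b))=-1728(4a)^3/\Delta_{a,b}$.

We take $x$ to be large. Implied constants are effective, and may depend on $k$, $\norm{\cdot}$ and $\eps$ but on nothing else. Since all norms on $\RR\otimes_\ZZ\OO_k^2$ are equivalent, we have $|\sigma a|,|\sigma b|\ll x$ for $(a,b)\in B_k(x)$.

Given complex numbers $z_\sigma$ and radii $r_\sigma=r_{\bar\sigma}\gg1$, we have
\begin{equation}\label{E:lattice}
|\{\alpha\in\OO_k:|\sigma\alpha-z_\sigma|\le r_\sigma\text{ for all }\sigma\}|\ll\prod_\sigma r_\sigma .
\end{equation}
Indeed, the translates by these $\alpha$ of a fixed fundamental parallelotope of $\OO_k$ are disjoint, and they lie in a subset of $\RR\otimes_\ZZ\OO_k$ of volume $\ll\prod_\sigma(r_\sigma+1)$.

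\section{A criterion for maximal image}\label{S:criterion}

\begin{prop}\label{P:criterion}
Let $k\neq\QQ$, and let $E=E(a,b)$ be an elliptic curve with $a,b\in\OO_k$. Suppose that
\begin{enumerate}
\item[(a)] the pair $(a,b)$ has a simple prime, and
\item[(b)] $E(\kbar)$ has no $G_k$-stable subgroup of prime order.
\end{enumerate}
Then $\rho_E(G_k)=H_k$.
\end{prop}

We begin with the local information. Let $p$ be simple for $(a,b)$. Then exactly one prime $\p$ of $k$ above $p$ divides $\Delta_{a,b}$, and it satisfies $N(\p)=p$ and $\ord_\p\Delta_{a,b}=1$. Let $I_\p\subseteq G_k$ be an inertia group at $\p$, and put $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The next lemma does not assume (b).

\begin{lemma}\label{L:Tate}
For a suitable basis $e_1,e_2$ of $\varprojlim E[m]$, the following hold.
\begin{enumerate}
\item[(i)] There is a surjective map $\kappa\colon I_\p\to\Zhat$ with $\rho_E(g)=\left(\begin{smallmatrix}\chi(g)&\kappa(g)\\0&1\end{smallmatrix}\right)$ for all $g\in I_\p$.
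\item[(ii)] For every prime $\ell$, the group $\rho_{E,\ell}(I_\p)$ contains $u$.
\item[(iii)] If $C\subseteq E(\kbar)$ is a $G_k$-stable subgroup of prime order $\ell$, then $\ord_\p j(E/C)=-\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\p$ divided $a$, it would divide $b$, and then $\p^2$ would divide $\Delta_{a,b}$. So $\p\nmid a$, the reduction at $\p$ is multiplicative, and $\ord_\p j(E)=-1$.

We recall Tate's theory (\cite{Tate}; see also \cite[Ch.~IV, A.1]{Serre68}). Over an unramified extension $F/k_\p$ of degree at most $2$, the curve $E$ is isomorphic to a Tate curve $E_q$ with $q\in F^\times$. One has $\ord_\p j(E_q)=-\ord_\p q$, and $E_q(\overline F)\cong\overline F^\times/q^\ZZ$ as Galois modules. The map $z\mapsto z^\ell$ induces an isogeny $E_q\to E_{q^\ell}$ with kernel $\mu_\ell$. In our case $\ord_\p q=1$.

(i) Take for $e_1$ a compatible system of primitive $m$-th roots of unity, and for $e_2$ a compatible system of $m$-th roots of $q$. Then $\rho_E(g)$ has the stated shape. The polynomial $T^m-q$ is Eisenstein over the maximal unramified extension of $F$, so $I_\p$ permutes its roots transitively. Thus $\kappa$ is surjective modulo every $m$, and hence surjective by compactness.

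(ii) By (i), the $I_\p$-orbit of $e_2$ in $E[\ell]$ has $\ell$ elements. So $\rho_{E,\ell}(I_\p)$ has an element of order $\ell$. Being upper triangular, this element generates the same group as $u$.

(iii) The only line in $E[\ell]$ stable under $u$ is the one spanned by $e_1$. So $C=\mu_\ell$ by (ii), and $j(E/C)=j(E_{q^\ell})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:criterion}]
Use the basis of Lemma~\ref{L:Tate}, and let $G$ be the closed group $\rho_E(G_k)$. We regard each factor of $\GL_2(\Zhat)=\prod_\ell\GL_2(\ZZ_\ell)$ as a \emph{subgroup}, with trivial components at the other primes, and likewise for $\Zhat^\times=\prod_\ell\ZZ_\ell^\times$. Since $p$ is unramified in $k$, we have
\begin{equation}\label{E:cyc}
\chi(I_\q)=\ZZ_p^\times\qquad\text{for every prime $\q$ of $k$ above $p$.}
\end{equation}
Let $U_\ell=\left(\begin{smallmatrix}1&\ZZ_\ell\\0&1\end{smallmatrix}\right)$ be the stabilizer of $e_1$ in $\SL_2(\ZZ_\ell)$.

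\smallskip
\noindent\emph{Step 1: if $U_\ell\subseteq G$, then $\SL_2(\ZZ_\ell)\subseteq G$.}
By (b), some $A\in G$ moves the line spanned by $e_1$ in $E[\ell]$. The $\ell$-components of $e_1$ and $Ae_1$ then form a basis of $\ZZ_\ell^2$. In this basis, $U_\ell$ and $AU_\ell A^{-1}$ are the groups of all upper and all lower unitriangular matrices. These generate $\SL_2$ over any local ring, by row reduction.

\smallskip
\noindent\emph{Step 2: $\SL_2(\ZZ_p)\subseteq G$.}
By Lemma~\ref{L:Tate}(ii) and \eqref{E:cyc}, there are $g,h\in I_\p$ with $\rho_{E,p}(g)=u$ and $\chi(h)\equiv2\pmod p$. The commutator $\rho_E(hgh^{-1}g^{-1})$ is upper unitriangular. Its component at each $\ell\neq p$ is trivial, because there $I_\p$ acts through the abelian group $U_\ell$. Modulo $p$ it equals $u^2u^{-1}=u$. It is therefore a topological generator of $U_p$, and Step~1 applies.

\smallskip
\noindent\emph{Step 3: $u\in G$.}
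Since $p$ is unramified, $N(\p)=p$ and $d\geq2$, there is a prime $\q\neq\p$ above $p$. It does not divide $\Delta_{a,b}$. So $E$ has good reduction at $\q$, and $I_\q$ acts trivially on the torsion of order prime to $p$ \cite[VII.4.1]{Silverman}. Choose $g\in I_\p$ with $\kappa(g)=1$, and then use \eqref{E:cyc} to choose $h\in I_\q$ with $\chi(h)=\chi(g)^{-1}$. The matrix $\rho_E(gh)$ has determinant $1$, and its component at every $\ell\neq p$ is $u$. Hence $u\in\rho_E(gh)\SL_2(\ZZ_p)$, and this coset lies in $G$ by Step~2.

\smallskip
The closed subgroup generated by $u$ is $\prod_\ell U_\ell$. By Step~1, $G$ contains $\SL_2(\ZZ_\ell)$ for every $\ell$. As $G$ is closed, it contains $\SL_2(\Zhat)$, and so $G=H_k$.
\end{proof}

\begin{remark}
The existence of $\q$ in Step~3 is the only place in the proof of Theorem~\ref{T:main} where $k\neq\QQ$ is needed.
\end{remark}

\section{Discriminants}\label{S:disc}

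\begin{prop}\label{P:disc}
The number of $(a,b)\in B_k(x)$ with no simple prime is $O(x^{5d/3+\eps})$.
\end{prop}

On $B_k(x)$ the term $a^3$ usually dominates the discriminant, so the discriminant nearly determines $a$. We first make this precise.

\begin{lemma}\label{L:fibre}
For each non-zero $D\in\OO_k$, the number of $(a,b)\in B_k(x)$ with $\Delta_{a,b}=D$ is $O(x^{5d/3}N(D)^{-1/2})$.
\end{lemma}

\begin{proof}
Let $(a,b)$ be such a pair and put $\alpha=-4a$, so that $\alpha^3-D=432b^2$. For each $\sigma$, the product of the distances from $\sigma\alpha$ to the three cube roots of $\sigma D$ is then $O(x^2)$. Let $\delta_\sigma$ be the least of these distances. The other two are at least $\delta_\sigma$. They are also at least $\frac{\sqrt3}{2}|\sigma D|^{1/3}$, which is half the distance between two of the roots. Hence $\delta_\sigma\ll x^{2/3}$ and $\delta_\sigma\ll x^2|\sigma D|^{-2/3}$, and so
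\[
\delta_\sigma=\delta_\sigma^{1/4}\delta_\sigma^{3/4}\ll r_\sigma:=x^{5/3}|\sigma D|^{-1/2}.
\]
We have $r_\sigma\gg1$, because $|\sigma D|\ll x^3$. Applying \eqref{E:lattice} to each of the $3^d$ choices of cube roots leaves $O(\prod_\sigma r_\sigma)=O(x^{5d/3}N(D)^{-1/2})$ possibilities for $a$. Each allows at most two values of $b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:disc}]
Let $\mathcal A$ be the set of non-zero ideals of $\OO_k$ whose norm is not divisible exactly once by any prime $p\nmid6d_k$. There are at most $(n+1)^d$ ideals of norm $p^n$. So for $s>1/2$,
\begin{equation}\label{E:Euler}
\sum_{\aA\in\mathcal A}N(\aA)^{-s}\le\prod_{p\mid6d_k}\Big(\sum_{n\geq0}\frac{(n+1)^d}{p^{ns}}\Big)\prod_{p\nmid6d_k}\Big(1+\sum_{n\geq2}\frac{(n+1)^d}{p^{ns}}\Big)<\infty .
\end{equation}

If $(a,b)\in B_k(x)$ has no simple prime, then $D=\Delta_{a,b}$ generates an ideal in $\mathcal A$, and $|\sigma D|\ll x^3$ for all $\sigma$. Since $N(D)\geq1$, it follows that $\big|\log|\sigma D|\big|\ll\log x$ for all $\sigma$. The logarithmic embedding of $\OO_k^\times$ has finite kernel and discrete image, so a given ideal has $O((\log x)^d)$ such generators $D$. By Lemma~\ref{L:fibre}, the number of pairs to be counted is
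\[
\ll x^{5d/3}(\log x)^d\sum_{\aA\in\mathcal A,\ N(\aA)\ll x^{3d}}N(\aA)^{-1/2}
\ll x^{5d/3+\eps/2}(\log x)^d\sum_{\aA\in\mathcal A}N(\aA)^{-1/2-\eps/(6d)}.
\]
The last sum converges by \eqref{E:Euler}.
\end{proof}

\section{Most elliptic curves have no isogeny of prime degree}\label{S:isog}

For a prime $\ell$, let $Z_\ell(x)$ be the set of $(a,b)\in B_k(x)$ for which $E(a,b)$ has a $G_k$-stable subgroup of order $\ell$.

\begin{prop}\label{P:isog}
The number of pairs in $\bigcup_\ell Z_\ell(x)$ that have a simple prime is $O(x^{3d/2}(\log x)^{5d+2})$.
\end{prop}

Let $(a,b)\in B_k(x)$, and let $P$ be a point of order $\ell$ on $E(a,b)$. We will use that
\begin{equation}\label{E:torsion}
\ell^2X(P)\text{ is an algebraic integer}\qquad\text{and}\qquad|\sigma X(P)|\ll\ell^2x^{1/2}\ \text{ for all }\sigma.
\end{equation}
The first assertion holds because $X(P)$ is a root of the squared division polynomial $\psi_\ell^2\in\ZZ[a,b][X]$, whose leading coefficient is $\ell^2$ \cite[Exercise~3.7]{Silverman}. The second follows from Lemma~\ref{L:size}.

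\subsection{Bounding the degree}

\begin{lemma}\label{L:degree}
If some $(a,b)\in Z_\ell(x)$ has a simple prime, then $\ell\ll\log x$.
\end{lemma}

\begin{proof}
Let $C$ be a stable subgroup of order $\ell$ of $E=E(a,b)$. V\'elu's formulas \cite{Velu} state that $E/C\cong E(A,B)$, where
\[
A=a-5\sum_{P\in C\setminus\{0\}}\big(3X(P)^2+a\big),\qquad
B=b-7\sum_{P\in C\setminus\{0\}}\big(5X(P)^3+3aX(P)+2b\big).
\]
These lie in $k$, since $C$ is stable. Put $a'=\ell^4A$ and $b'=\ell^6B$, so that $E/C\cong E(a',b')$. By \eqref{E:torsion}, $a'$ and $b'$ lie in $\OO_k$ and satisfy $|\sigma a'|\ll\ell^9x$ and $|\sigma b'|\ll\ell^{13}x^{3/2}$. Thus $\Delta'=\Delta_{a',b'}$ is a non-zero element of $\OO_k$ with $|\sigma\Delta'|\ll\ell^{27}x^3$.

Let $p$ be a simple prime for $(a,b)$, with $\p$ as in \S\ref{S:criterion}. By Lemma~\ref{L:Tate}(iii), the number $j(E/C)=-1728(4a')^3/\Delta'$ has valuation $-\ell$ at $\p$. So $\p^\ell$ divides $\Delta'$, and
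\[
5^\ell\le p^\ell\le N(\Delta')\ll(\ell^{27}x^3)^d .
\]
Taking logarithms gives the lemma.
\end{proof}

\subsection{Isogenies of a given degree}

\begin{lemma}\label{L:count}
For every prime $\ell$, we have $|Z_\ell(x)|\ll\ell^{5d+1}x^{3d/2}$.
\end{lemma}

\begin{proof}
For $(a,b)\in Z_\ell(x)$, choose a stable subgroup $C$ of order $\ell$ and put $t=\sum_{P\in C\setminus\{0\}}X(P)\in k$. By \eqref{E:torsion}, we have $\ell^2t\in\OO_k$ and $|\sigma(\ell^2t)|\ll\ell^5x^{1/2}$. By \eqref{E:lattice}, only $O(\ell^{5d}x^{d/2})$ values of $t$ can occur.

Fix one of them, and view $\kbar$ inside $\CC$. By Lemma~\ref{L:poly}, the pairs giving this value are zeros of one non-zero polynomial in two variables, of degree at most $\ell+1$. Such a polynomial has $O(\ell|S|)$ zeros in $S\times S$ for any finite set $S\subseteq\CC$. By \eqref{E:lattice}, we have $B_k(x)\subseteq S\times S$ for a set $S$ with $|S|\ll x^d$. So each $t$ accounts for $O(\ell x^d)$ pairs.
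\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:isog}]
By Lemma~\ref{L:degree}, only primes $\ell\ll\log x$ contribute. Sum the bound of Lemma~\ref{L:count} over these primes.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Let $(a,b)\in B_k(x)$ satisfy $\rho_{E(a,b)}(G_k)\neq H_k$. By Proposition~\ref{P:criterion}, either $(a,b)$ has no simple prime, or it has one and lies in some $Z_\ell(x)$. By Propositions~\ref{P:disc} and~\ref{P:isog}, the number of such pairs is
\[
\ll x^{5d/3+\eps}+x^{3d/2}(\log x)^{5d+2}\ll x^{5d/3+\eps}.
\]
The ball of radius $x$ contains $\gg x^{2d}$ points of $\OO_k^2$, and only $O(x^d)$ of them have $\Delta_{a,b}=0$. Hence $|B_k(x)|\gg x^{2d}$, and the theorem follows. \qed

\appendix
\section{Division values of the $\wp$-function}

Here $a$ and $b$ are complex numbers with $\Delta_{a,b}\neq0$, and implied constants are absolute. Let $\wp$, $g_2(\tau)$ and $g_3(\tau)$ be the Weierstrass function and the invariants of the lattice $\ZZ+\ZZ\tau$. By the uniformization theorem,
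\[
(a,b)=\big(-\lambda^4g_2(\tau)/4,\ -\lambda^6g_3(\tau)/4\big)
\]
for some $\lambda\in\CC^\times$ and some $\tau$ in the usual closed fundamental domain $\mathcal F$ of $\SL_2(\ZZ)$. The points of order $\ell$ on $E(a,b)$ then have $X$-coordinates $\lambda^2\wp(z)$, where
\begin{equation}\label{E:z}
z=(r+s\tau)/\ell,\qquad (r,s)\in\ZZ^2\setminus\{(0,0)\},\qquad|r|,|s|\le\ell/2 .
\end{equation}
Summing the series for $\wp$ over each coset of $\ZZ$ in the lattice gives
\[
\wp(z)=\frac{\pi^2}{\sin^2\pi z}-\frac{\pi^2}{3}+\sum_{n\neq0}\Big(\frac{\pi^2}{\sin^2\pi(z+n\tau)}-\frac{\pi^2}{\sin^2\pi n\tau}\Big).
\]
Put $y=\Imag\tau\geq\sqrt3/2$. For $z$ as in \eqref{E:z} we have $|\Imag z|\le y/2$, so the inequality $|\sin w|\geq\sinh|\Imag w|$ yields
\begin{equation}\label{E:wp}
\wp(z)=\frac{\pi^2}{\sin^2\pi z}-\frac{\pi^2}{3}+O(e^{-\pi y}).
\end{equation}

\begin{lemma}\label{L:size}
Every point $P$ of order $\ell$ on $E(a,b)$ satisfies $|X(P)|\ll\ell^2\max\{|a|^{1/2},|b|^{1/3}\}$.
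\end{lemma}

\begin{proof}
Take $z$ as in \eqref{E:z}. We have $|\sin\pi z|\geq\pi y/\ell$ if $s\neq0$, and $|\sin\pi z|\geq2/\ell$ if $s=0$. So \eqref{E:wp} gives $|X(P)|\ll\ell^2|\lambda|^2$. The functions $g_2$ and $g_3$ have no common zero, and $g_2$ has a non-zero limit as $y\to\infty$. Thus $\max\{|g_2|^{1/2},|g_3|^{1/3}\}\gg1$ on $\mathcal F$, which says that $|\lambda|^2\ll\max\{|a|^{1/2},|b|^{1/3}\}$.
\end{proof}

For a subgroup $C$ of $E(a,b)$ of order $\ell$, put $t(C)=\sum_{P\in C\setminus\{0\}}X(P)$.

\begin{lemma}\label{L:poly}
For each prime $\ell$, there is a polynomial $\Phi_\ell\in\CC[T,A,B]$ of degree at most $\ell+1$ such that
\begin{enumerate}
\item[(i)] $\Phi_\ell(t(C),a,b)=0$ for all $(a,b)$ and all subgroups $C$ of $E(a,b)$ of order $\ell$;
\item[(ii)] for every $t\in\CC$, the polynomial $\Phi_\ell(t,A,B)\in\CC[A,B]$ is non-zero.
\end{enumerate}
\end{lemma}

\begin{proof}
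Letting $C$ run over the $\ell+1$ subgroups of order $\ell$, write
\[
\prod_C\big(T-t(C)\big)=\sum_{i=0}^{\ell+1}f_i\,T^{\ell+1-i}.
\]
As a function of the period lattice, $f_i$ is homogeneous of degree $-2i$. On the lattices $\ZZ+\ZZ\tau$ it is holomorphic in $\tau$, and it is bounded as $y\to\infty$ by \eqref{E:wp}. So $f_i$ is a modular form of weight $2i$ for $\SL_2(\ZZ)$. The graded ring of such forms is $\CC[g_2,g_3]$ \cite[Ch.~VII, \S3]{Serre-course}. Hence $f_i=F_i(a,b)$ for a polynomial $F_i(A,B)$ that is homogeneous of weight $2i$ when $A$ and $B$ have weights $4$ and $6$. The polynomial $\Phi_\ell=\sum_iF_i\,T^{\ell+1-i}$ has degree at most $\ell+1$ and satisfies (i).

The part of $\Phi_\ell(t,A,B)$ of weight $2\ell+2$ is $F_{\ell+1}$. For (ii) it is therefore enough to find one curve on which no $t(C)$ vanishes. Take $\lambda=1$ and let $y\to\infty$. The non-zero points of a given $C$ either all have $s\neq0$ in \eqref{E:z}, or all have $s=0$. By \eqref{E:wp}, each term of $t(C)$ tends to $-\pi^2/3$ in the first case, and to a real number at least $2\pi^2/3$ in the second. So every $t(C)$ is non-zero when $y$ is large.
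\end{proof}

\end{document}
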